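\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of global $L^\infty$-bounds for a diffusive epidemic
system and related systems with control of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the uniform $L^\infty$-bounds and the dissipativity stated by Peng
and Wu for a class of reaction-diffusion systems that contains the SIS model
with incidence $S^qI^p$. We deduce both from one estimate: a large upper bound
$M$ for the solution improves to $M/2$ within time $3(\log M)^{-2}$. The proof
uses Duhamel's formula and the comparison principle in the supremum norm. It
needs no $L^a$ iteration, duality, maximal regularity or Lyapunov functional.
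It covers all exponents in their theorem, including a range where an inequality
in the original proof fails. It also shows that, from time $1$ on, the bound
depends on the initial data only through the total mass.
\end{abstract}

\section{Introduction}

The behavior of an epidemic model depends strongly on its incidence function.
The bilinear law $\beta SI$ of Kermack and McKendrick \cite{KM} is often
replaced by $\beta S^qI^p$ with $p,q>0$ \cite{LLI}, while diffusion and variable
coefficients account for the movement of hosts in a heterogeneous habitat
\cite{Allen}. Combining these features, Peng and Wu \cite{PW} studied
\begin{equation}\label{SI}
\begin{cases}
\partial_tS-d_S\Delta S=-\beta S^qI^p+\gamma I,&x\in\Omega,\ t>0,\\
\partial_tI-d_I\Delta I=\beta S^qI^p-(\gamma+\mu)I,&x\in\Omega,\ t>0,\\
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0,\\
S(\cdot,0)=S_0,\quad I(\cdot,0)=I_0.
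\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain and $d_S,d_I>0$. The
unknowns are the susceptible and infected densities, and $\beta,\gamma,\mu$ are
the rates of transmission, recovery and disease-induced death. Their analysis of
the dynamics rests on an $L^\infty$ theorem for the more general system
\begin{equation}\label{uv}
\begin{cases}
\partial_tu-d_u\Delta u=f:=-\beta u^qv^p+\gamma u^sv^r,&x\in\Omega,\ t>0,\\
\partial_tv-d_v\Delta v=g:=\beta u^qv^p-(\gamma+\mu)u^sv^r,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{cases}
\end{equation}
with $d_u,d_v>0$ and $p,q,r,s\ge0$. That result, \cite[Theorem 2.1]{PW}, is the
subject of this paper.

Since $f+g\le0$, the total mass is controlled:
\begin{equation}\label{mass}
\int_\Omega(u+v)(x,t)\,dx\le N:=\int_\Omega(u_0+v_0)\,dx .
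\end{equation}
Control of mass alone does not exclude blow-up \cite{PS}. After the early works
of Alikakos \cite{Al} and Masuda \cite{Ma}, two general methods were developed
for systems in which one reaction term has a linear, or slightly superlinear,
upper bound. The first is the duality method of Hollis, Martin and Pierre
\cite{HMP}; see also \cite{Mo,MT,Pi}. The second uses mixed polynomial energies
of arbitrarily high degree; it is due to Malham and Xin \cite{MX} and Kouachi
\cite{Ko1}, and was put in a general form by Fitzgibbon \emph{et al.}
\cite{FMTY}. Both methods first give $L^a$-bounds for all finite $a$, which are
then converted into $L^\infty$-bounds uniform in time. The proof in \cite{PW}
combines two different $L^a$ inductions, duality with maximal regularity, a
selection of good times taken from \cite{HMP}, and fractional power spaces.

We work directly with the supremum. Suppose that $u,v\le M$ on a time interval
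of length $3(\log M)^{-2}$. If $f$ has a linear upper bound, then \eqref{mass}
and comparison give $u\le CM(\log M)^{-2}$ on the last third of the interval.
One integration by parts in Duhamel's formula transfers this bound to $v$ at the
cost of a factor $\log M$. Thus the bound $M$ improves to $CM/\log M$, which
yields boundedness and dissipativity together. This argument covers \eqref{SI}
and all exponents for which the proof in \cite{PW} is complete. The theorem also
contains exponents for which that proof has a gap and $f$ has no linear upper
bound (Remark \ref{gap}). For these we prove the same bound on $u$ in one
additional lemma.

Splitting an integral so that a strong norm enters only through its logarithm is
a classical device; see Brezis and Gallou\"et \cite{BG}. For systems with a
balance law, the closest work we know is that of Douaifia and Abdelmalek
\cite[Theorem 2.3]{DA}. They split the Duhamel integral as we do and prove, by
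kernel interpolation, a finer logarithmic estimate for nonnegative sources on
convex domains. A related approach through BMO is due to La, Roquejoffre and
Ryzhik \cite{LRR}. In those works the first component is bounded from the
outset, whereas here neither component is, and the reaction changes sign.
Bounding the supremum by a sublinear function of itself is also the strategy of
\cite{FMT,So} for quadratic systems.

Section 2 contains the statements and the facts on the linear heat equation that
we use. We treat \eqref{uv} in Section 3 and \eqref{SI} in Section 4. Section 5
comments on the scope of the proof.

\section{Preliminaries and main results}

Throughout, $\beta,\gamma,\mu$ are H\"older continuous functions on
$\bar\Omega\times[0,\infty)$ with values in $[0,\sigma^0]$. We write $\|\cdot\|$
for the supremum norm and set $0^0=1$. A classical solution on $[0,T)$,
$T\le\infty$, has components in
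$C(\bar\Omega\times[0,T))\cap C^{2,1}(\bar\Omega\times(0,T))$. Dependence of
constants on $\Omega$, the diffusion rates, the exponents and the bounds on the
coefficients is not indicated.

\subsection{$L^\infty$-bounds and dissipativity of \eqref{uv}}

The exponent ranges of \cite{PW} are the following; those in (H1) come from
\cite{Pi}.
\begin{itemize}
\item[(H1)] (i) $p>r$ and $ps-qr\le p-r$;\qquad (ii) $p=r$ and $s<q$;\\
(iii) $s>q$ and $ps-qr\le s-q$;\qquad (iv) $s=q$ and $p<r$.
\item[(H2)] (i) $p<1$, $s<q$ and $ps-qr\ge s-q$;\\
(ii) $s<1$, $p<r$ and $ps-qr\ge p-r$.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $\inf\beta>0$ and that {\rm(H1)-(i)}, {\rm(H1)-(ii)} or
{\rm(H2)-(i)} holds. There are $M_\infty$, depending only on $\|u_0\|$ and
$\|v_0\|$, and $N_\infty$, depending only on $N$, such that every nonnegative
classical solution of \eqref{uv} on $[0,T)$ satisfies
\begin{align}
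\|u(t)\|,\ \|v(t)\|&\le M_\infty,\qquad 0\le t<T,\label{Minf}\\
\|u(t)\|,\ \|v(t)\|&\le N_\infty,\qquad\, 1\le t<T.\label{Ninf}
\end{align}
\end{theorem}

\begin{theorem}\label{sym}
The same conclusions hold if $\inf(\gamma+\mu)>0$ and {\rm(H1)-(iii)},
{\rm(H1)-(iv)} or {\rm(H2)-(ii)} holds.
\end{theorem}

These statements contain \cite[Theorems 2.1 and 2.2]{PW}. There the coefficients
are constant, and \eqref{Ninf} is asserted only for the upper limit as
$t\to\infty$, with the extra assumption $p=r=1$ in case (H1)-(ii) and $q=s=1$ in
case (H1)-(iv).

\begin{remark}\label{gap}
Under (H2)-(i), the proof in \cite[Section 3.2]{PW} uses the inequality
\[
u^{s+a-1}v^r\le\epsilon u^{q+a-1}v^p+Av^b+1,\qquad u,v\ge0,
\]
for small $\epsilon$, arbitrarily large $a$, and suitable $A$ and $b>1$. This
fails when $r<p$. Indeed, on the curve $u^{q-s}v^{p-r}=1$ the two mixed
monomials coincide, and for large $a$ they tend to infinity as $u\to\infty$,
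while $v\to0$. For example, $(q,p,s,r)=(4,\frac12,3,\frac14)$ satisfies (H2)-(i)
and no other case of (H1) or (H2). For these exponents and constant $\gamma>0$,
$f$ grows like $u^2$ along $v=cu^{-4}$ when $c$ is small.
\end{remark}

\subsection{Global existence, positivity and $L^\infty$-bounds of \eqref{SI}}

As in \cite{PW}, we assume:
\begin{itemize}
\item[(A)] $\inf\beta>0$, the data $S_0,I_0\in C(\bar\Omega)$ are nonnegative,
and $I_0\not\equiv0$. If $q<1$, then $\min S_0>0$ and $\inf\gamma>0$. If $p<1$,
then $\min I_0>0$.
\end{itemize}

\begin{theorem}\label{epi}
Let $p,q>0$ and assume {\rm(A)}. Then \eqref{SI} has a unique nonnegative global
classical solution, and $(S,I)$ obeys \eqref{Minf} and \eqref{Ninf}. For each
$t>0$ we have $I(\cdot,t)>0$ on $\bar\Omega$. We also have $S(\cdot,t)>0$ on
$\bar\Omega$, unless $S_0\equiv0$ and $\gamma\equiv0$ on
$\bar\Omega\times[0,t]$.
\end{theorem}

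This is \cite[Theorem 2.3]{PW}. The last exception is not mentioned there, but
it is needed, because in that case $S$ vanishes up to time $t$.

\subsection{The Neumann heat semigroup}

Let $P_t=e^{t\Delta}$ be the Neumann heat semigroup on $C(\bar\Omega)$ and let
$\Gamma_t(x,y)$ be its kernel. It preserves order, constants and integrals. For
$t>0$ in any fixed bounded interval,
\begin{gather}
t\|\Delta P_tw\|+t^{1/2}\|\nabla P_tw\|\le C\|w\|,\label{an}\\
C^{-1}t^{-n/2}e^{-C|x-y|^2/t}\le\Gamma_t(x,y)\le Ct^{-n/2}e^{-|x-y|^2/(Ct)}.
\label{gauss}
\end{gather}
See \cite{St} and \cite[Section 3.1]{Lu} for \eqref{an}, and \cite{CK,Da,GS} for
\eqref{gauss}. Section 3.1 needs only the bound on $\Delta P_t$ and
$\Gamma_t\le Ct^{-n/2}$.

We use the comparison principle in the following form. Let $c,K\ge0$,
$w(t_0)\ge0$ and $\partial_\nu w=0$. If $\partial_tw-d\Delta w\le K$ wherever
$w>c$, then
\begin{equation}\label{comp}
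w(t)\le c+K(t-t_0)+P_{d(t-t_0)}w(t_0),\qquad t\ge t_0 .
\end{equation}
Indeed, the difference $z$ of the two sides satisfies $z(t_0)\le0$, and
$\partial_tz-d\Delta z\le0$ wherever $z>0$. Testing with $z_+$ gives $z_+=0$.

\section{Proof of Theorems \ref{main} and \ref{sym}}

Under the assumptions of Theorem \ref{main}, there are $c_0,C_0,m>0$ such that
\begin{equation}\label{str}
\begin{gathered}
f+g\le0,\qquad |f|+|g|\le C_0(1+u+v)^m,\\
f\le-c_0u^qv^p+C_0u^sv^r,\qquad g\ge-C_0u^sv^r .
\end{gathered}
\end{equation}
We use nothing else about $f$ and $g$. Under the assumptions of Theorem
\ref{sym}, \eqref{str} holds after exchanging $(u,f,d_u)$ with $(v,g,d_v)$ and
replacing $(q,p,s,r)$ by $(r,s,p,q)$. The new exponents satisfy the hypothesis
of Theorem \ref{main}, so one proof serves for both theorems.

\begin{lemma}\label{exps}
If {\rm(H1)-(i)}, {\rm(H1)-(ii)} or {\rm(H2)-(i)} holds, then so does one of
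the following:
\begin{itemize}
\item[{\rm(L)}] there is $C_1>0$ such that $f\le C_1(1+u+v)$ wherever $u>C_1$;
\item[{\rm(D)}] $1<r+s<p+q$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{str} and continuity, (L) follows if $u^sv^r\le C(1+u+v)$ whenever
$u\ge1$, $v>0$ and $u^{q-s}v^{p-r}\le C_0/c_0$. Consider such $u,v$.

Under (H1)-(i), eliminating $v$ gives $u^sv^r\le Cu^{(ps-qr)/(p-r)}\le Cu$.
Under (H2)-(i) with $ps\le qr$, eliminating $u$ gives
$u^sv^r\le Cv^{(qr-ps)/(q-s)}\le C(1+v)$.

Under (H1)-(ii), (L) holds because $f\le0$ for large $u$. Finally, (H2)-(i) with
$ps>qr$ implies $r<p$, hence $r+s<p+q$. Then (L) holds if $r+s\le1$, and (D)
holds otherwise.
\end{proof}

From now on $C$ may depend on $N$, which is used only as an upper bound for the
mass. It does not depend otherwise on the solution, nor on the large parameter
$M$. We write
\[
\Lambda=\log M,\qquad \ell=\ell(M)=\Lambda^{-2}.
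\]

\subsection{Proof of Theorem \ref{main} under condition (L)}

\begin{lemma}\label{log}
Let $d\in\{d_u,d_v\}$, $K\ge2$ and $0\le t-t_0\le1$. Let $F\in C(Q)$ and
$A,B\in C^{2,1}(Q)$, where $Q=\bar\Omega\times[t_0,t]$, and let
$\partial_\nu B=0$. If $F\le K$ and $F\le\partial_tA+\Delta B$ on $Q$, then
\[
\int_{t_0}^tP_{d(t-\tau)}F(\tau)\,d\tau\le1+C(\|A\|+\|B\|)\log K .
\]
\end{lemma}

\begin{proof}
The times $\tau>t-1/K$ contribute at most $1$. At the remaining times, if there
are any, we use
\[
P_{d(t-\tau)}F\le P_{d(t-\tau)}(\partial_\tau A+\Delta B)
=\partial_\tau\big(P_{d(t-\tau)}A\big)+\Delta P_{d(t-\tau)}(dA+B).
\]
The first term integrates to at most $2\|A\|$. By \eqref{an}, the second is at
most $C\|dA+B\|/(t-\tau)$, and it integrates to at most $C\|dA+B\|\log K$.
\end{proof}

\begin{lemma}\label{half}
Assume {\rm(L)}. There is $M_0$, depending only on $N$, with the following
property. If $M\ge M_0$ and $u,v\le M$ on a time interval
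$[t_0,t_0+3\ell]\subset(0,T)$, then $u,v\le M/2$ at time $t_0+3\ell$.
\end{lemma}

\begin{proof}
Translate time so that $t_0=0$. For $t\in[2\ell,3\ell]$, apply \eqref{comp} on
$[t-\ell,t]$. With (L), \eqref{mass} and \eqref{gauss}, it gives
$u(t)\le C_1+CM\ell+CN\ell^{-n/2}$. Since $\ell^{-n/2}=\Lambda^n$, for large $M$
we obtain
\begin{equation}\label{key}
u\le CM\Lambda^{-2}\quad\text{on }\bar\Omega\times[2\ell,3\ell].
\end{equation}
Next, $g\le M^{m+1}$ for large $M$, and $g\le-f=-\partial_tu+d_u\Delta u$.
Duhamel's formula and Lemma \ref{log}, with $A=-u$ and $B=d_uu$, yield
\[
v(3\ell)=P_{d_v\ell}v(2\ell)
+\int_{2\ell}^{3\ell}P_{d_v(3\ell-\tau)}g(\tau)\,d\tau
\le CN\Lambda^n+1+CM\Lambda^{-1}.
\]
Both bounds are below $M/2$ when $M$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under {\rm(L)}]
Let $w(t)=\max\{\|u(t)\|,\|v(t)\|\}$. By Duhamel's formula and \eqref{str},
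$w(t)\le w(0)+1$ for $t\le t_*:=C_0^{-1}(3+2w(0))^{-m}$. Choose
$M=2^J>\max\{M_0,w(0)+1\}$, with $J$ an integer, so that $3\ell(M)<t_*$. If $w$
reached the value $M$, then at the first such time Lemma \ref{half} would give
$w\le M/2$. This is absurd, so \eqref{Minf} holds with $M_\infty=2^J$.

Since $\ell(2^j)=(j\log2)^{-2}$ is summable, we can fix $j_0$, depending only on
$N$, with $2^{j_0}\ge M_0$ and $\sum_{j>j_0}3\ell(2^j)\le\frac12$. If $j>j_0$,
$t>0$ and $w\le2^j$ on $[t,T)$, then Lemma \ref{half} gives $w\le2^{j-1}$ on
$[t+3\ell(2^j),T)$. Starting from $j=J$ and $t=\frac12$, we reach \eqref{Ninf}
with $N_\infty=2^{j_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} under condition (D)}

Condition (L) was used only to obtain \eqref{key}. The following lemma therefore
completes the proof.

\begin{lemma}\label{deg}
Assume {\rm(D)}. If $M$ is large, depending only on $N$, and $u,v\le M$ on the
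translated interval $[0,3\ell]$ of Lemma \ref{half}, then \eqref{key} holds.
\end{lemma}

The idea is that $u$ can be large only where $v$ was small a moment earlier,
since otherwise the reaction would have consumed $u$. This allows us to apply
Lemma \ref{log} in the other direction, to a truncated and delayed version of
$v$.

\begin{proof}
Put $k=r+s$, $\varepsilon=(p+q-k)/2$, $h=M^{1-k-\varepsilon}$ and
$\lambda=M\Lambda^{-6}$. Then $h/\ell\to0$ as $M\to\infty$, and
\begin{equation}\label{scales}
hM^k=M^{1-\varepsilon},\qquad hM^{p+q}=M^{1+\varepsilon},\qquad
f\le C_0M^k-c_0u^qv^p,\qquad g\ge-C_0M^k.
\end{equation}
The local averages $U=P_hu$ and $V=P_hv$ take values in $[0,M]$ and satisfy
\[
\partial_tU-d_u\Delta U=P_hf,\qquad \partial_tV-d_v\Delta V=P_hg,\qquad
h|\Delta U|+h|\Delta V|\le CM .
\]

\emph{Step 1. If $t\in[2h,3\ell]$ and $V(x,t-2h)\ge\lambda$, then
$U(x,t)<\lambda$.}

Let $D=\{y\in\Omega:|x-y|^2\le h\sqrt\Lambda\}$, and let $\pi$ be the
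probability measure $\Gamma_h(x,y)\,dy$. By \eqref{gauss}, for large $M$,
\[
\pi(\Omega\setminus D)\le Ce^{-\sqrt\Lambda/C}\le\frac{\lambda}{2M},\qquad
\Gamma_{d_v\sigma}(y,z)\ge e^{-C\sqrt\Lambda}\,\Gamma_h(x,z)
\quad(y,z\in D,\ h\le\sigma\le2h).
\]
The first bound gives $\int_Dv(\cdot,t-2h)\,d\pi\ge\lambda/2$. The second, with
Duhamel's formula from time $t-2h$ and \eqref{scales}, then gives
\[
v\ge e^{-C\sqrt\Lambda}\lambda/2-2C_0M^{1-\varepsilon}\ge e^{-C'\sqrt\Lambda}M
\quad\text{on }D\times[t-h,t].
\]
Suppose that $\tau\in[t-h,t]$ and $U(x,\tau)\ge\lambda$. Then
$\int_Du(\cdot,\tau)\,d\pi\ge\lambda/2$, so $u(\cdot,\tau)\ge\lambda/4$ on a
subset of $D$ of $\pi$-measure at least $\lambda/(4M)$. Hence
$P_h(u^qv^p)(x,\tau)\ge e^{-C\sqrt\Lambda}M^{p+q}$, and
\[
h\,\partial_tU(x,\tau)\le CM-c_0e^{-C\sqrt\Lambda}M^{1+\varepsilon}<-M .
\]
If $U(x,t)\ge\lambda$, then, going backward in time, we find
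$U(x,\cdot)\ge\lambda$ on $[t-h,t]$ and $U(x,t-h)>M$. This is impossible.

\emph{Step 2. We have $h|\Delta V|\le CM\Lambda^{-3}$ wherever $V\le2\lambda$.}

This is Glaeser's argument \cite{Gl}, applied to the nonnegative function
$\sigma\mapsto P_\sigma v$. By \eqref{an}, its second derivative
$(\Delta P_{\sigma/2})^2v$ is bounded by $CM/h^2$ for $h/2\le\sigma\le2h$.
Taylor's formula at $\sigma=h(1\pm\Lambda^{-3})$ gives
$0\le V\pm\Lambda^{-3}h\Delta V+CM\Lambda^{-6}$, and the claim follows.

\emph{Step 3. Proof of \eqref{key}.}

Take a smooth function $\phi$ with $\phi(z)=z$ for $z\le\lambda$, $\phi'(z)=0$
for $z\ge2\lambda$, $0\le\phi'\le1$ and $|\phi''|\le C/\lambda$. Write
$P_hg=\phi'(V)P_hg+(1-\phi'(V))P_hg$. Using the equation of $V$ in the first
term and \eqref{scales} in the second, we obtain
\[
P_hf\le-P_hg\le-\partial_t\phi(V)+Z,\qquad
Z:=d_v\phi'(V)\Delta V+C_0M^k\big(1-\phi'(V)\big).
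\]
For $t\in[2h,3\ell]$, define
\[
A(t)=-\phi(V(t))+\int_{t-2h}^tZ(\tau)\,d\tau,\qquad B(t)=d_v\phi(V(t-2h)),\qquad
F=\partial_tA+\Delta B .
\]
Thus $P_hf(t)\le\partial_tA(t)+Z(t-2h)$. If $U(x,t)\ge\lambda$, then
$V(x,t-2h)<\lambda$ by Step 1, and so $Z(x,t-2h)=\Delta B(x,t)$. Therefore
\begin{equation}\label{delay}
P_hf\le F\quad\text{wherever }U\ge\lambda .
\end{equation}

By Step 2 and \eqref{scales}, $h|Z|\le CM\Lambda^{-3}$, so
$\|A\|+\|B\|\le CM\Lambda^{-3}$. Also $\partial_\nu B=0$. Since
$|\partial_tV|+|\Delta V|\le C(M/h+M^m)$ and $|\nabla V|^2\le CM^2/h$, we have
$|F|\le M^C$. Lemma \ref{log}, applied to $F$ and to $-F$, shows that
\[
H(t):=\int_{2h}^tP_{d_u(t-\tau)}F(\tau)\,d\tau
\quad\text{satisfies}\quad\|H\|\le CM\Lambda^{-2}.
\]
As $F$ and its spatial derivatives are continuous, $H$ is the classical Neumann
solution of $\partial_tH-d_u\Delta H=F$ with $H(2h)=0$. By \eqref{delay},
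$(\partial_t-d_u\Delta)(U-H)\le0$ wherever $U-H>\lambda+\|H\|$. Hence
\eqref{comp}, \eqref{mass} and \eqref{gauss} give
\[
U(t)\le\lambda+2\|H\|+CN\ell^{-n/2}\le CM\Lambda^{-2},\qquad
\ell+2h\le t\le3\ell .
\]
Finally, Duhamel's formula and \eqref{scales} give
$u(t)\le U(t-h/d_u)+CM^{1-\varepsilon}$. Since $h/\ell\to0$, this proves
\eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{epi}}

Let $\mathcal O$ be the open set of $(S,I)\in\mathbb R^2$ such that $S>0$ if
$q<1$, and $I>0$ if $p<1$. With the incidence written as $\beta S_+^qI_+^p$, the
reaction terms are locally Lipschitz on $\mathcal O$. By (A), the initial data
take values in a compact subset of $\mathcal O$. The usual local theory gives a
unique maximal classical solution with values in $\mathcal O$, defined on some
$[0,T)$. If $T<\infty$, its range lies in no compact subset of $\mathcal O$.

Since $\partial_tI-d_I\Delta I\ge-(\gamma+\mu)I$, comparison gives $I\ge0$, and
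then
\begin{equation}\label{Ilow}
I(t)\ge e^{-2\sigma^0t}P_{d_It}I_0>0,\qquad 0<t<T .
\end{equation}
The first reaction term is nonnegative where $S<0$, so $S\ge0$. Thus $(S,I)$ is
a nonnegative solution of \eqref{uv} with $s=0$ and $r=1$. Here $f\le\sigma^0I$,
so (L) holds, and Section 3.1 gives \eqref{Minf} and \eqref{Ninf}.

If $q\ge1$, then $\partial_tS-d_S\Delta S+cS\ge\gamma I$ with
$c=\sigma^0M_\infty^{p+q-1}$. Duhamel's formula and \eqref{Ilow} give the
asserted positivity of $S$. If $q<1$, then $S>0$ by the definition of
$\mathcal O$.

Suppose that $T<\infty$. By \eqref{Ilow}, $I\ge i_0>0$ on $[T/2,T)$. If $q<1$,
then on this interval $f\ge i_0\inf\gamma-\sigma^0M_\infty^pS^q$, which is
positive for small $S$. By comparison, $S$ is then bounded away from zero as
well. In all cases the solution stays in a compact subset of $\mathcal O$, a
contradiction. Hence $T=\infty$. Any other nonnegative classical solution starts
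in $\mathcal O$ and agrees with this one as long as it stays there, and
therefore for all time.\qed

\section{Discussion}

Hypotheses (H1) and (H2) enter the proof only through Lemma \ref{exps}. Whenever
$r+s<p+q$, one of (L) and (D) holds. Hence \eqref{Minf} and \eqref{Ninf} are
valid for all such exponents if $\inf\beta>0$. By symmetry, they are valid for
$r+s>p+q$ if $\inf(\gamma+\mu)>0$. When both infima are positive, it is thus
enough that the two monomials have different total degrees. (Global existence
for reversible reactions of arbitrary order is asserted in the preprint
\cite{Ko2}, which we do not use.) Lemma \ref{deg} gives nothing for equal
degrees, because no time scale $h$ then separates the two reactions.

The proof relies on the constant diffusion rates: $\Delta$ must commute with the
semigroups of both equations. It therefore does not replace the energy method of
\cite{FMTY} for discontinuous diffusion coefficients. The results of \cite{PW} on
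extinction and persistence take the bounds of Theorem \ref{epi} as their input,
and we have not revisited them.

\begin{thebibliography}{99}\small

\bibitem{Al} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion
equations, \emph{Comm. Partial Differential Equations} 4 (1979), 827--868.

\bibitem{Allen} L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic
profiles of the steady states for an SIS epidemic reaction-diffusion model,
\emph{Discrete Contin. Dyn. Syst.} 21 (2008), 1--20.

\bibitem{BG} H. Brezis and T. Gallou\"et, Nonlinear Schr\"odinger evolution
equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{CK} M. Choulli and L. Kayser, Gaussian lower bound for the Neumann
Green function of a general parabolic operator, \emph{Positivity} 19 (2015),
625--646.

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge
University Press, 1989.

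\bibitem{DA} R. Douaifia and S. Abdelmalek, Global existence and uniform bounds
for reaction-diffusion systems with super-exponential nonlinearities on bounded
domains, arXiv:2612.17022.

\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang, Global classical solutions
to quadratic systems with mass control in arbitrary dimensions, \emph{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 281--307.

\bibitem{FMTY} W. E. Fitzgibbon, J. Morgan, B. Q. Tang and H.-M. Yin,
Reaction-diffusion-advection systems with discontinuous diffusion and mass
control, \emph{SIAM J. Math. Anal.} 53 (2021), 6771--6803.

\bibitem{Gl} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable,
\emph{Ann. Inst. Fourier} 13 (1963), 203--210.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet Heat
Kernels in Inner Uniform Domains}, Ast\'erisque 336, 2011.

\bibitem{HMP} S. L. Hollis, R. H. Martin and M. Pierre, Global existence and
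boundedness in reaction-diffusion systems, \emph{SIAM J. Math. Anal.} 18 (1987),
744--761.

\bibitem{KM} W. O. Kermack and A. G. McKendrick, A contribution to the
mathematical theory of epidemics, \emph{Proc. Roy. Soc. London A} 115 (1927),
700--721.

\bibitem{Ko1} S. Kouachi, Existence of global solutions to reaction-diffusion
systems via a Lyapunov functional, \emph{Electron. J. Differential Equations}
2001, No. 68, 1--10.

\bibitem{Ko2} S. Kouachi, Global existence for reaction diffusion systems with
strict balance law and nonlinearities with non constant-sign and unlimited
polynomial growth, arXiv:2302.02144.

\bibitem{LRR} J. La, J.-M. Roquejoffre and L. Ryzhik, A uniform bound for
solutions to a thermo-diffusive system, arXiv:2204.10351.

\bibitem{LLI} W. M. Liu, S. A. Levin and Y. Iwasa, Influence of nonlinear
incidence rates upon the behavior of SIRS epidemiological models, \emph{J. Math.
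Biol.} 23 (1986), 187--204.

\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MX} S. Malham and J. X. Xin, Global solutions to a reactive Boussinesq
system with front data on an infinite domain, \emph{Comm. Math. Phys.} 193
(1998), 287--316.

\bibitem{Ma} K. Masuda, On the global existence and asymptotic behavior of
solutions of reaction-diffusion equations, \emph{Hokkaido Math. J.} 12 (1983),
360--370.

\bibitem{Mo} J. Morgan, Boundedness and decay results for reaction-diffusion
systems, \emph{SIAM J. Math. Anal.} 21 (1990), 1172--1189.

\bibitem{MT} J. Morgan and B. Q. Tang, Boundedness for reaction-diffusion
systems with Lyapunov functions and intermediate sum conditions,
\emph{Nonlinearity} 33 (2020), 3105--3133.

\bibitem{PW} R. Peng and Y. Wu, Global $L^\infty$-bounds and long-time behavior
of a diffusive epidemic system in a heterogeneous environment, \emph{SIAM J.
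Math. Anal.} 53 (2021), 2776--2810. Our numbering and comments refer to the
preprint arXiv:1906.11699.

\bibitem{Pi} M. Pierre, Global existence in reaction-diffusion systems with
control of mass: a survey, \emph{Milan J. Math.} 78 (2010), 417--455.

\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with
dissipation of mass, \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.

\bibitem{So} Ph. Souplet, Global existence for reaction-diffusion systems with
dissipation of mass and quadratic growth, \emph{J. Evol. Equ.} 18 (2018),
1713--1720.

\bibitem{St} H. B. Stewart, Generation of analytic semigroups by strongly
elliptic operators under general boundary conditions, \emph{Trans. Amer. Math.
Soc.} 259 (1980), 299--310.

\end{thebibliography}
\end{document}
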